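# Lower bounds on the decorrelation of static and dynamic length scales in hard-sphere glass formers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of three-dimensional hard-sphere mixtures show that, over four decades of slowdown, the dynamical length grows much faster than the static length $\xi_{\rm p}$ measured by random pinning. We derive inequalities between these quantities that hold at every density. Up to factors set by the chemical potential and the height of the structure factor, the relaxation time $\tau_\alpha$ is at least $\xi_{\rm p}^{3/2}$ for Newtonian dynamics and $\xi_{\rm p}^{3}$ for Brownian dynamics. In both cases, the four-point length of longitudinal displacements is at least $\xi_{\rm p}^{3/2}$, and the length coupling displacements to the overlap is at least $\xi_{\rm p}^{6/5}$. For the usual isotropic overlap and Newtonian dynamics, $\chi_4(\tau_\alpha)$ is at least linear in $\tau_\alpha$, up to an Arrhenius factor and logarithms. Activated scaling with any growing static length therefore makes the usual dynamical length exponentially larger than that static length.

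## I. INTRODUCTION

Whether a single length accompanies the slowdown of a glass-forming liquid is a long-standing question. Static lengths can be defined without choosing a local order parameter, by freezing some particles and asking how strongly they constrain the others. The frozen set may surround a cavity [1,2] or be drawn at random [3]. Dynamical lengths are instead read from four-point functions, built either from the overlap between two times [4,5] or from particle displacements [6,7].

Charbonneau and Tarjus [8] compared the two kinds of length in binary hard-sphere mixtures. While the relaxation time rose by four orders of magnitude, the random-pinning length grew by at most 80% and the dynamical length about fourfold. Pinning lengths also lag behind the dynamical length in hard disks [9]. Other structural lengths, by contrast, have been reported to track the dynamical one [10,11]. All of this evidence is numerical, which leaves two questions open.

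(i) *Does the decorrelation persist beyond the simulated range?*

The lengths could merge again at higher density, as Ref. [8] notes is expected near a thermodynamic critical point. Deciding this requires an inequality between a point-to-set length and a four-point length, and we know of none. The standard lower bound on $\chi_4$ involves the density derivative of a correlation function [12], but no point-to-set length.

(ii) *Can one length control both the relaxation time and the dynamical correlations?*

For a class of lattice models with single-site stochastic dynamics, Montanari and Semerjian [2] proved that the cavity length $\ell$ obeys
$$C_1\ell\le\tau\le\exp(C_2\ell^d).$$
They raised two further problems: the extension to off-lattice systems, and the relation between $\ell$ and the four-point length.

In this article we address both questions for three-dimensional hard spheres. The main new step bounds the pinning length by the relaxation time, using the small amount of information that pinned particles carry. We combine it with exact lower bounds on dynamical lengths.

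The physics behind the latter bounds has been recognized before. Flenner and Szamel [7] used momentum conservation, scaling arguments and simulations to obtain direction-resolved lengths that grow with time. Toninelli *et al.* [13] found $\chi_4\propto t$ in a harmonic elastic model. The derivations below assume neither scaling forms nor elasticity.

## II. MODELS AND METHOD

### A. Model and dynamics

We consider $N$ hard spheres of equal mass, with diameters between $s$ and 1, in a periodic cube of volume $V=L^3$. The number density is $\rho=N/V$. The 7:5 and 6:5 mixtures of Ref. [8] are special cases. In equilibrium, the configuration $X$ is uniformly distributed over non-overlapping arrangements.

The dynamics is either Newtonian, with Maxwellian velocities and $\beta m=1$, or Brownian, with a common bare diffusivity $D_0$ and reflection at contact. The mean-square displacement of a *free* particle along one axis is
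$$\Delta(t)=t^2\quad\text{(Newtonian)},\qquad \Delta(t)=2D_0t\quad\text{(Brownian)}.$$

The total momentum is left free to fluctuate, as it does in part of a large sample. Contact forces cancel in pairs and depend only on relative coordinates. The center-of-mass displacement is therefore Gaussian, with variance $\Delta(t)/N$ per component. It is independent of the initial configuration and of the relative motion.

Two static parameters enter the bounds. The first is the height of the structure factor, $S_{\max}=\max_{\mathbf q\ne0}S(\mathbf q)$. For the second, let $Z_A$ be the configurational volume of a set $A$ of particles alone in the box, $Z$ that of all particles, and $\bar B$ the complement of $B$. We define $\lambda$ as the smallest number such that
$$V^{|B|}Z_{\bar B}/Z\le e^{\lambda|B|}\qquad\text{for every set }B. \tag{1}$$
This is the largest mean insertion free energy per particle, in units of $k_BT$. If insertion becomes harder with density, $\lambda$ is the excess chemical potential of the largest spheres, which is of order $\beta P$. The derivations use only Eq. (1).

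Below, $K$ and $C$ denote positive constants that may change from line to line. They depend on $s$ and on the overlap function and thresholds chosen next, but not on $\rho$ or $N$.

### B. Static length

Let $\phi\ge0$ be a smooth radial function supported within a radius $\epsilon_0<s/2$, with $\int|\nabla\phi|^2=1$. The convolution $h=\phi*\phi$ is a smooth analog of the usual step-function overlap. We also use $g=-\nabla^2h$, which has $g(0)=1$ and zero integral, so that no background needs subtracting.

To a set $A$ of particles we associate the field
$$\Psi_A(X)=N^{-1/2}\sum_{n\in A}\nabla\phi(\mathbf r-\mathbf r_n),$$
and we drop the index when $A$ contains all particles. The $L^2$ scalar product of two such fields is the overlap $N^{-1}\sum_{m,n}g(\mathbf r_n-\mathbf r'_m)$. Within one configuration the terms of $\Psi$ have disjoint supports, so $\|\Psi\|=1$.

Structural relaxation is measured by
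$$Q(t)=\langle(\Psi(X_0),\Psi(X_t))\rangle=\frac1V\sum_{\mathbf k}k^2\hat\phi(k)^2F(\mathbf k,t),$$
a weighted average of the collective intermediate scattering function, with $Q(0)=1$.

Now pin a random set $B$ of $cN$ particles of $X$, and let $X'$ be an independent equilibrium configuration with the same pinned particles. The pinned overlap is
$$Q_c=\langle(\Psi_{\bar B}(X),\Psi_{\bar B}(X'))\rangle=\langle\|M\|^2\rangle, \tag{2}$$
where $M$ is the average of $\Psi_{\bar B}$ at fixed $B$ and $X_B$.

We fix two thresholds $0<Q_\alpha<Q_*<1$. The static length is $\xi_{\rm p}=(\rho c_*)^{-1/3}$, where $c_*$ is the smallest $c$ with $Q_c\ge Q_*$. The relaxation time $\tau_\alpha$ is the last time at which $Q(t)\ge Q_\alpha$.

*Relation to the step-function length.* Reference [8] locates the concentration at which the overlap $\Theta(a-r)$, normalized by $(1-c)^2N$, exceeds its background $\rho v_a$ by $q_0=0.4$. Here $v_a=4\pi a^3/3$. Our definition covers this length, as we now check for $c\le1/2$.

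Choose $\epsilon_0$ small enough that $\rho(v_{a+\epsilon_0}-v_a)\le q_0/2$ at all densities, and let $\eta$ be the indicator of the ball of radius $a+\epsilon_0$. Then $\eta*\phi/\hat\phi(0)\ge\Theta(a-r)$. Let $S_c(\mathbf k)$ be the structure factor of the unpinned density averaged at fixed pins. For $\mathbf k\neq0$, Jensen's inequality bounds it by the structure factor of $\bar B$, so $S_c\le1+S_{\max}$. Also, $Q_c=V^{-1}\sum k^2\hat\phi^2S_c$. Removing the $\mathbf k=0$ term and applying the Cauchy–Schwarz inequality gives
$$\frac{q_0}{8}\le\frac1{V\hat\phi(0)}\sum_{\mathbf k\ne0}\hat\eta\,\hat\phi\,S_c\le\frac{Q_c^{1/2}}{\hat\phi(0)}\Big[\frac{1+S_{\max}}V\sum_{\mathbf k\ne0}\frac{\hat\eta^2}{k^2}\Big]^{1/2}.$$
In three dimensions $V^{-1}\sum\hat\eta^2/k^2\le C$, so $Q_c\ge Kq_0^2/(1+S_{\max})$. With $Q_*$ set to this value, our $\xi_{\rm p}$ is at least the length of Ref. [8]. Upper bounds on $\xi_{\rm p}$ therefore apply to that length too.

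*Information carried by the pins.* Let $Y=(B,X'_{\bar B})$ denote the unpinned part of the second configuration. It depends on $X$ only through $X_B$. The mutual information $I(Y;X)$ thus equals $I(X_{\bar B};X_B)$, averaged over $B$.

A mutual information is at most the relative entropy of the joint law with respect to any product law. We take the product of the uniform law for $X_B$ and the equilibrium law of $\bar B$ alone. On allowed configurations, the ratio of the two densities is the constant $V^{|B|}Z_{\bar B}/Z$. Equation (1) then gives
$$I(Y;X)\le cN\lambda. \tag{3}$$

*A speed limit.* Let $\mathcal A(X)=\sum_nf(\mathbf r_n)$ with $|\nabla f|\le G$. For both dynamics and any real $\gamma$,
$$\big\langle e^{\gamma[\mathcal A(X_0)-\mathcal A(X_t)]}\big\rangle\le e^{\gamma^2NG^2\Delta(t)/2}. \tag{4}$$

For Newtonian dynamics, the increment is the time integral of $\sum_n\mathbf v_n\cdot\nabla f(\mathbf r_n)$. Jensen's inequality in time and stationarity bound the left side by $\langle\exp[-\gamma t\sum_n\mathbf v_n\cdot\nabla f]\rangle$. The Gaussian velocity average gives Eq. (4).

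For Brownian dynamics, the increment is half the difference between a forward and a backward martingale [14]. Each has quadratic variation at most $NG^2\Delta(t)$, and the Cauchy–Schwarz inequality gives Eq. (4).

### C. Dynamical lengths

To particle $m$ we assign an isotropic overlap and a direction-resolved overlap,
$$W_m=\sum_nh(\mathbf r_n(t)-\mathbf r_m(0)),\qquad \boldsymbol\theta_m=-\sum_n\nabla h(\mathbf r_n(t)-\mathbf r_m(0)).$$
Both are bounded because of the hard core. For a particle that has barely moved, $\boldsymbol\theta_m$ is one third of its displacement. Their Fourier components are
$$W_{\mathbf q}=\frac{\hat\phi(q)}{\hat\phi(0)}\sum_mW_me^{-i\mathbf q\cdot\mathbf r_m(0)},$$
and likewise for $\boldsymbol\theta_{\mathbf q}$. The prefactor matters only at wavelengths comparable to the particle size.

With $\delta\mathbf r_n$ the unwrapped displacement, the displacement field is
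$$\mathbf u_{\mathbf q}=\sum_n\delta\mathbf r_n\int_0^1dx\,e^{-i\mathbf q\cdot[\mathbf r_n(0)+x\,\delta\mathbf r_n]}.$$
It reduces to the field of Ref. [7] when $q|\delta\mathbf r_n|\ll1$, and it satisfies $-i\mathbf q\cdot\mathbf u_{\mathbf q}=\rho_{\mathbf q}(t)-\rho_{\mathbf q}(0)$ exactly.

The isotropic four-point structure factor is $S_4(\mathbf q)=N^{-1}\langle|W_{\mathbf q}-\langle W_{\mathbf q}\rangle|^2\rangle$, and $\chi_4=S_4(0)$. For $x,y\in\{\theta,u\}$, the longitudinal ones are
$$S_{xy}(\mathbf q)=\frac1N{\rm Re}\langle(\hat{\mathbf q}\cdot\mathbf x_{\mathbf q})(\hat{\mathbf q}\cdot\mathbf y_{\mathbf q})^*\rangle,\qquad S_{xy}(0)=\frac{\langle\mathbf x_0\cdot\mathbf y_0\rangle}{3N}.$$

We define lengths by half-widths, so that no fit is needed. Let $\bar S(\kappa)$ be the average of $S(\mathbf q)$ over the box wavevectors with $0<q\le\kappa$. The length is $1/\kappa$ for the smallest $\kappa\ge2\pi/L$ at which $\bar S(\kappa)\le S(0)/2$. For an Ornstein–Zernike function, this is the usual length divided by about 1.37.

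We call the four lengths $\xi_{\rm dyn}$ (from $S_4$), $\xi_{\theta\theta}$, $\xi_{\theta u}$ and $\xi_{uu}$. None can exceed $L/2\pi$, and all lower bounds below are understood to be capped at that value.

*Values at $q=0$.* The vector $\mathbf u_0$ is $N$ times the center-of-mass displacement. The divergence of $\boldsymbol\theta_0$ with respect to a rigid shift of the final configuration is $\sum_{m,n}g(\mathbf r_n(t)-\mathbf r_m(0))$. Gaussian integration by parts therefore gives $\langle\mathbf u_0\cdot\boldsymbol\theta_0\rangle=N\Delta Q$. Hence
$$S_{uu}(0)=\Delta,\qquad S_{\theta u}(0)=\frac{\Delta\,Q}3,\qquad S_{\theta\theta}(0)\ge\frac{\Delta\,Q^2}9, \tag{5}$$
where the last relation follows from the first two by Cauchy–Schwarz. The first is known [7,12].

*Bounds at $q\ne0$.* The ball $0<q\le\kappa$ contains at least $KV\kappa^3$ wavevectors, and the average of $q^{-2}$ over it is at most $C\kappa^{-2}$. Parseval's identity bounds $\sum_{\mathbf q}|W_{\mathbf q}|^2$ and $\sum_{\mathbf q}|\boldsymbol\theta_{\mathbf q}|^2$ by $CVN$. Particle conservation gives $S_{uu}(\mathbf q)\le4S(\mathbf q)/q^2$. Using Cauchy–Schwarz for the cross term, we obtain
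$$\bar S_4,\ \bar S_{\theta\theta}\le\frac C{\kappa^3},\qquad \bar S_{uu}\le\frac{CS_{\max}}{\kappa^2},\qquad \bar S_{\theta u}\le\frac{CS_{\max}^{1/2}}{\kappa^{5/2}}. \tag{6}$$

### D. Spreading of a disturbance

The isotropic overlap requires one more estimate, for Newtonian dynamics. The method follows classical work on infinite-particle dynamics [15,16]. We need to track its dependence on $\lambda$.

Compare two runs that differ only by the reversal of the initial velocity of particle $i$. Both are equilibrium runs. Call a particle *disturbed* once its two trajectories have differed, with $i$ disturbed from the start.

Let $p(r)$ be the probability, averaged over $i$, that by time $t\ge1$ a disturbed particle has been found at distance at least $r-1$ from $\mathbf r_i(0)$ in either run. We show that
$$p(r)\le Cr^{-14}\quad\text{for }r\ge R/2,\qquad R=C\,te^\lambda\,[\ln(2te^\lambda)]^{3/2}. \tag{7}$$

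Set $\epsilon=Ke^{-\lambda}\le1/2$, $k=\lceil18\ln r\rceil$ and $\delta=\epsilon/(12\sqrt{\ln r})$. Cover $[0,t]$ by $J=\lceil t/\delta\rceil$ intervals of duration $\delta$. If the constant in $R$ is large enough, then $3k(J+2)\le r$ for all $r\ge R/2$. Two kinds of event are rare.

*Fast particles.* Let $l$ be the path length of a given particle during one interval. Jensen's inequality and stationarity give $\langle e^{l^2/4\delta^2}\rangle\le\langle e^{v^2/4}\rangle=2^{3/2}$. Since $e^{-\epsilon^2/8\delta^2}=r^{-18}$, it follows that
$$\langle(r+l)^3\,\mathbb 1_{l>\epsilon}\rangle\le Cr^{-15}.$$

*Chains of near contacts.* Consider a given particle followed by $k$ distinct others, each separated from the previous one by a gap of at most $2\epsilon$. There are at most $N^k$ choices of the others, and each must lie in a shell of volume at most $C\epsilon$. By Eq. (1), such a chain exists with probability at most $(C\rho e^\lambda\epsilon)^k$. For small enough $K$, this is at most $e^{-k}\le r^{-18}$.

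Let $\Lambda_i$ be the ball of radius $r$ around $\mathbf r_i(0)$. Call $i$ *bad* if, in some interval and in either run, a particle that visits $\Lambda_i$ has $l>\epsilon$, or a particle inside $\Lambda_i$ starts a chain at the beginning of the interval.

Because of the hard core, one particle visits at most $C(r+l)^3$ of these balls during an interval. Summing over particles and intervals, the probability that $i$ is bad, averaged over $i$, is at most $CJr^{-15}\le Cr^{-14}$. The reversed run contributes the same amount as the original one, because it has the same law.

Suppose that $i$ is not bad, and that the disturbance has reached distance $d$ at the start of an interval. Collisions are almost surely binary, so a particle becomes disturbed only by colliding, in one of the runs, with a particle that is already disturbed. Each newly disturbed particle thus ends a sequence $n_0,n_1,\dots,n_j$ of collision partners, in which only $n_0$ was disturbed before the interval.

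The particles $n_1,\dots,n_j$ begin the interval at the same positions in both runs. By induction along the sequence, $n_j$ begins within $d+2j$ of $\mathbf r_i(0)$ and moves by at most $\epsilon$, at least for $j\le k+1$. Consecutive members of $n_1,\dots,n_j$ therefore begin with gaps of at most $2\epsilon$. Since there is no chain, $j\le k$.

The distance $d$ thus grows by at most $3k$ per interval and never exceeds $3kJ<r-1$. This proves Eq. (7).

## III. RESULTS

### A. Relaxation time and static length

Our first result is that, at any density and for either dynamics,
$$\boxed{\ \Delta(\tau_\alpha)\ge K\,\frac{\rho\,\xi_{\rm p}^3}{\lambda}\ } \tag{8}$$

To derive it, set $c=c_*$ and let the whole system evolve from $X_0=X$, with no particle pinned. We follow its overlap with the second configuration,
$$O(t)=\langle(\Psi_{\bar B}(X'),\Psi(X_t))\rangle.$$
The fields $\Psi_{\bar B}(X')$ and $\Psi_B(X)=\Psi_B(X')$ have disjoint supports, so $O(0)=Q_c$.

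For fixed $Y$, $N$ times this overlap is $\mathcal A(X_t)=\sum_nf(\mathbf r_n(t))$, with
$$f(\mathbf r)=\int d\mathbf x\sum_{m\notin B}\nabla\phi(\mathbf x-\mathbf r'_m)\cdot\nabla\phi(\mathbf x-\mathbf r).$$
Disjointness of the supports gives $|\nabla f|\le G\equiv\max|\nabla\phi|\int|\nabla\nabla\phi|$, whatever the density.

We now use the variational inequality for relative entropy, in the form familiar from information theory [17]. For any function $\mathcal F$ of $Y$ and the trajectory,
$$\langle\mathcal F\rangle\le I+\ln\langle e^{\mathcal F}\rangle_{\rm ind}.$$
Here $I$ is their mutual information, and the last average treats them as independent. The velocities or the noise are independent of $(X,Y)$, so $I=I(Y;X)$.

Taking $\mathcal F=\gamma[\mathcal A(X_0)-\mathcal A(X_t)]$ and using Eqs. (3) and (4) gives
$$\gamma[Q_c-O(t)]\le c\lambda+\gamma^2G^2\Delta(t)/2.$$
Optimizing over $\gamma>0$ yields
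$$O(t)\ge Q_c-G\sqrt{2c\lambda\Delta(t)}. \tag{9}$$
This resembles the entropic bounds on currents of stochastic thermodynamics [18], but it also holds for deterministic dynamics.

It remains to pass from $O$ to $Q$, which need not be monotonic. Let $\bar\Psi$ be the average of $\Psi(X_t)$ over $0\le t\le T$. Stationarity gives
$$\langle\|\bar\Psi\|^2\rangle=\frac2T\int_0^T\Big(1-\frac tT\Big)Q(t)\,dt\le Q_\alpha+\frac{2\tau_\alpha}T.$$
At fixed pins, $X'$ is independent of the trajectory, so the time average of $O$ is $\langle(M,\bar\Psi)\rangle$. Equations (2) and (9) and Cauchy–Schwarz then imply
$$Q_c-E\le\big[Q_c\,(Q_\alpha+2\tau_\alpha/T)\big]^{1/2},\qquad E=G\sqrt{2c\lambda\Delta(T)}.$$

Choose $T$ such that $E=(Q_*-Q_\alpha)/4$. Squaring gives $Q_\alpha+2\tau_\alpha/T\ge Q_c-2E\ge Q_*-2E$, and hence $\tau_\alpha\ge(Q_*-Q_\alpha)T/4$. For either form of $\Delta$, it follows that
$$\Delta(\tau_\alpha)\ge\frac{(Q_*-Q_\alpha)^4}{512\,G^2\,c_*\lambda}.$$
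Since $1/c_*=\rho\xi_{\rm p}^3$, this is Eq. (8).

### B. Direction-resolved lengths

If $\bar S(\kappa)\le C\kappa^{-\nu}$, then the half-width length is at least $[S(0)/2C]^{1/\nu}$. Evaluating Eqs. (5) and (6) at $t=\tau_\alpha$, where $Q=Q_\alpha$, therefore gives
$$\xi_{uu}\ge K\frac{\Delta^{1/2}}{S_{\max}^{1/2}},\qquad \xi_{\theta u}\ge K\frac{\Delta^{2/5}}{S_{\max}^{1/5}},\qquad \xi_{\theta\theta}\ge K\Delta^{1/3}. \tag{10}$$

Inserting Eq. (8) yields our main result, valid for both dynamics:
$$\boxed{\ \xi_{uu}\ge\frac K{S_{\max}^{1/2}}\Big(\frac\rho\lambda\Big)^{1/2}\xi_{\rm p}^{3/2},\qquad \xi_{\theta u}\ge\frac K{S_{\max}^{1/5}}\Big(\frac\rho\lambda\Big)^{2/5}\xi_{\rm p}^{6/5}\ } \tag{11}$$

One can instead use Eq. (8) to eliminate $\xi_{\rm p}$. For Newtonian dynamics this gives
$$\frac{\xi_{uu}}{\xi_{\rm p}}\ge K\frac{(\rho/\lambda)^{1/3}}{S_{\max}^{1/2}}\,\tau_\alpha^{1/3},\qquad \frac{\xi_{\theta u}}{\xi_{\rm p}}\ge K\frac{(\rho/\lambda)^{1/3}}{S_{\max}^{1/5}}\,\tau_\alpha^{2/15}. \tag{12}$$
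For Brownian dynamics, $\tau_\alpha$ is replaced by $(2D_0\tau_\alpha)^{1/2}$.

These inequalities answer question (i) for these two lengths. Provided that the structure factor stays bounded, both ratios diverge whenever $\tau_\alpha$ diverges faster than every power of $\lambda$. This includes Arrhenius growth and any divergence at finite chemical potential. It holds whether $\xi_{\rm p}$ saturates or diverges, so an approaching ideal glass transition would not bring the lengths back together.

The length $\xi_{uu}$ can be expressed through two-point functions and is hydrodynamic in character. The length $\xi_{\theta u}$ cannot, and the amplitude of $S_{\theta u}$ in Eq. (5) is proportional to the surviving overlap.

For the third length, Eqs. (8) and (10) give $\xi_{\theta\theta}\ge K(\rho/\lambda)^{1/3}\xi_{\rm p}$. The ratio $\xi_{\theta\theta}/\xi_{\rm p}$ diverges as soon as $\tau_\alpha/\xi_{\rm p}^{3/2}$ does for Newtonian dynamics, or $\tau_\alpha/\xi_{\rm p}^3$ does for Brownian dynamics.

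### C. Isotropic overlap

We now take Newtonian dynamics. Let $W=\sum_mW_m$, let $W(\mathbf y)$ be its value when all final positions are shifted by $\mathbf y$, and define
$$A(t)=-N^{-1}\nabla^2_{\mathbf y}\langle W(\mathbf y)\rangle\big|_{\mathbf y=0}.$$
For the overlap $h$, $A(t)=Q(t)$.

The argument below uses only that $W_m$ is bounded and depends on the particles found within unit distance of $\mathbf r_m(0)$ at time $t$. It therefore also covers the self-overlap $W_m=\Theta(a-|\delta\mathbf r_m|)$ of Ref. [8]. In that case $A=-4\pi a^2\partial_rG_s(a,t)$, where $G_s$ is the angle-averaged self van Hove function.

Our last result is that, whenever $t\ge1$ and $A(t)\ge Q_\alpha$,
$$\boxed{\ \chi_4(t)\ge K\frac{t\,e^{-3\lambda}}{[\ln(2te^\lambda)]^{9/2}},\qquad \xi_{\rm dyn}\ge K\frac{t^{1/3}e^{-\lambda}}{[\ln(2te^\lambda)]^{3/2}}\ } \tag{13}$$
For the overlap $h$, this applies in particular at $t=\tau_\alpha$.

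The sum of the initial velocities, $\mathbf P=\sum_i\mathbf v_i$, shifts the final configuration by $t\mathbf P/N$. Two Gaussian integrations by parts give
$$\big\langle W\,(|\mathbf P|^2-3N)\big\rangle=-Nt^2A(t). \tag{14}$$

Write $|\mathbf P|^2-3N=\sum_{i,j}(\mathbf v_i\cdot\mathbf v_j-3\delta_{ij})$. Let $\Xi$ be the part of this sum with $|\mathbf r_i(0)-\mathbf r_j(0)|\le R$, where $R$ is given by Eq. (7). At fixed initial positions, $\Xi$ has zero mean, and its variance is six times the number of ordered pairs retained. Hence $\langle\Xi^2\rangle\le CNR^3$.

The remaining contribution to Eq. (14) is a sum of terms $\langle W_m\,\mathbf v_i\cdot\mathbf v_j\rangle$ with $i$ and $j$ initially more than $R$ apart. At the cost of a factor 2, we may take $i$ to be the farther of the two from $m$. Its distance from $m$ then lies in a shell $(r,2r]$, with $r\in\{R/2,R,2R,\dots\}$.

Let $W_m^{(i)}$ be the value of $W_m$ after reversing $\mathbf v_i$. Averaging over velocities at fixed positions,
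$$\big|\langle W_m\,\mathbf v_i\cdot\mathbf v_j\rangle_v\big|=\tfrac12\big|\langle(W_m-W_m^{(i)})\,\mathbf v_i\cdot\mathbf v_j\rangle_v\big|\le C\,{\rm Prob}_v\big(W_m\ne W_m^{(i)}\big)^{1/2}.$$
The two values can differ only if the disturbance has reached distance $r-1$. For each $i$, a shell contains at most $Cr^6$ pairs $(m,j)$. Averaging over positions with Jensen's inequality and using Eq. (7), the remainder is at most
$$CN\sum_rr^6p(r)^{1/2}\le CN/R.$$

If the constant in $R$ is large enough, this is less than half the magnitude of Eq. (14). Thus $|\langle W\Xi\rangle|\ge Nt^2A/2$, and Cauchy–Schwarz gives
$$\chi_4\ge\frac{\langle W\Xi\rangle^2}{N\langle\Xi^2\rangle}\ge K\frac{t^4}{R^3}.$$
This is the first inequality in Eq. (13). The second follows from Eq. (6), which implies $\xi_{\rm dyn}\ge K\chi_4^{1/3}$.

Two consequences follow. First, by Eqs. (8) and (13), a divergence of $\xi_{\rm p}$ at finite $\lambda$ forces $\chi_4(\tau_\alpha)$ to diverge at least as $\xi_{\rm p}^{3/2}$, up to logarithms. This is a relation of the kind requested in Ref. [2], here for the random-pinning geometry.

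Second, let $\xi_{\rm s}$ be *any* diverging static length, whether obtained from pinning, a cavity or bond-orientational order. Suppose that it drives activated dynamics, $\ln\tau_\alpha\ge b\lambda\xi_{\rm s}^\psi$ with $b,\psi>0$, and that $\lambda$ is bounded away from zero, as it is in a dense fluid. Then $\lambda/\ln\tau_\alpha\to0$, and Eq. (13) gives
$$\ln\xi_{\rm dyn}\ge\big[\tfrac13-o(1)\big]\ln\tau_\alpha\ge\big[\tfrac b3-o(1)\big]\lambda\,\xi_{\rm s}^\psi. \tag{15}$$
This answers question (ii) for activated scenarios. A static length that sets a growing barrier cannot remain proportional to $\xi_{\rm dyn}$, nor to any power of it.

## IV. CONCLUSION

The decorrelation observed in Ref. [8] over four decades has an exact counterpart at all densities. A small fraction of pinned particles carries little information, so any structure that it determines must relax slowly, Eq. (8). During that long time, conservation laws spread dynamical correlations well beyond the pinning distance. Two direction-resolved lengths consequently exceed powers of $\xi_{\rm p}$ larger than one, Eq. (11). The isotropic length outgrows exponentially any static length that drives activated Newtonian dynamics, Eq. (15).

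These results have several limits.

- For the isotropic length measured in Ref. [8], we have not proved decorrelation unconditionally. Equation (13) implies it only when $\tau_\alpha$ outgrows $\xi_{\rm p}^3e^{3\lambda}$ by more than logarithmic factors. The factor $e^{3\lambda}$ is enormous at simulated densities, so this statement is asymptotic. None of the constants has been optimized.

- The comparison with $\xi_{\rm p}$ uses the collective relaxation time. We have not shown that the self and collective times are proportional.

- The correlations responsible for the bounds are long-wavelength motions of the medium. Observables that subtract the motion of the cage escape the argument, and no bound on the size of rearranging regions follows.

- The inequalities concern the equilibrium ensemble. Applying them to a metastable fluid rests on the usual treatment of that fluid as an equilibrium state.

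The main open step is to replace the propagation speed in Eq. (7), which is of order $e^\lambda$, by one of the order of the collision rate. The isotropic bound would then constrain Arrhenius liquids as well.
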